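\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{{\cal E}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\centerline{\bf MAGNETIC MOMENT and FINITE-SIZE CORRECTIONS}

\centerline{\bf to the $N$-ANYON SPECTRUM}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract :}
We determine how the levels of $N$ confined anyons move when the flux tubes have a small radius $R$ and the particles carry a magnetic moment with gyromagnetic factor $g$. The result is rigorous and nonperturbative. It holds for every $N$, every level, every statistical parameter $0<\alpha<1$, and any bounded radial flux profile of compact support. The generic shift is of order $R^{2\alpha}$. For $g=2$ this term is absent, and the shift is governed by two terms of orders $R^{2+2\alpha}$ and $R^{4-2\alpha}$. Each is an explicit integral over the profile times a contact quantity of the ideal problem. The exponents are optimal. They cross at the semion point, where no profile can improve on $R^3$.

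\vskip 1cm

Physical anyons \cite{LM} have a finite size, and ideal anyons are often defined by shrinking flux tubes of radius $R$ to points. In both cases one needs to know how the spectrum depends on $R$. Comtet, Mashkevich and Ouvry \cite{CMO} found that a repulsive magnetic moment with $g=2$ is special. For any profile, it allows a redefinition of the wave function that removes the $\vec A^{\,2}$ terms, and first order perturbation theory in $\alpha$ then has the correct limit as $R\to0$. Mashkevich \cite{Mash} extended the first order treatment to other moments. He also noticed that a factor $R^{2\alpha}$ in the two-body energy at small $\alpha$ drops out when $|g|=2$. For one particle and one tube, norm resolvent limits were obtained in \cite{BP}.

The rigorous many-body results known to us address other questions. Most concern the limit $N\to\infty$ with $\alpha N$ fixed \cite{MF,ALG}. There, Ataei, Lundholm and Girardot \cite{ALG} showed that for $g=2$ the limiting energy of a Jastrow trial state does not depend on how fast $R$ tends to zero. For hard-core anyons, the ground state energy density was recently proved to be continuous in the core radius \cite{AFS}. We know of no earlier determination of the finite-size shift at fixed $\alpha$ for $N\ge3$.

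In this letter we compute that shift. It shows that the moment of \cite{CMO} cancels the leading finite-size effect exactly, in every level of every $N$-body problem. The formulas are anyonic counterparts of Tan's relation \cite{Tan} and of the effective range formula of Werner and Castin \cite{WC}. The main difficulty is that for $N\geq3$ most eigenfunctions are unknown, while one has to prove that multiple collisions do not contribute at the orders considered.

\medskip

We start with the relative motion of two particles, which fixes the constants. Set $\hbar=e=m=1$, write $z=re^{i\theta}$ and $\partial=\partial/\partial z$, and let $0<\alpha<1$. A profile is a bounded real function $b(r)$ that vanishes for $r>1$ and satisfies $\int_0^1b(r)\,r\,dr=1$. It may change sign. Define
\be
\varepsilon(r)=\int_0^r b(t)\,t\,dt,\qquad a(r)=\int_1^r\frac{\varepsilon(t)}{t}\,dt,\qquad w=e^{2\alpha a},
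\ee
so that $\Delta a=b$, and $a=\ln r$ for $r\ge1$. The relative Hamiltonian acts on even functions as
\be
h_R=-\partial_r^2-\frac1r\partial_r+\frac{\big(-i\partial_\theta-\alpha\varepsilon(r/R)\big)^2}{r^2}+\frac{g\alpha}{2R^2}\,b(r/R),
\ee
and $h_0$ is obtained by putting $\varepsilon=1$, $b=0$. Throughout we assume
\be\label{adm}
-2<g\le2,\qquad\mbox{or}\qquad g>2\ \mbox{ and }\ b\ge0 .
\ee

In the channel of even angular momentum $\ell$, the zero energy solutions of $h_0$ are $r^{\pm\nu_\ell}$ with $\nu_\ell=|\ell-\alpha|$. The two smallest exponents are $\nu_0=\alpha$ and $\nu_2=2-\alpha$. For $\ell=0,2$, let $f_\ell(r)e^{i\ell\theta}$ be the regular zero energy solution of $h_1$, normalized by
\be\label{f}
f_\ell=r^{\nu_\ell}-\lambda_\ell\, r^{-\nu_\ell}\quad(r\ge1),\qquad\mbox{and put}\qquad \kappa_\ell=4\pi\nu_\ell\lambda_\ell .
\ee
We check below that this normalization is possible and that $f_0>0$.

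For $g=2$ one has the Aharonov-Casher factorization \cite{AC} $h_1=-4e^{-\alpha a}\bar\partial\, w\,\partial\, e^{-\alpha a}$. It gives
\[
f_0=e^{\alpha a},\qquad f_2=(4-2\alpha)\,\frac{e^{\alpha a}}{r^2}\int_0^r\frac{t^3\,dt}{w(t)} .
\]
Thus, for $g=2$ and any profile,
\be\label{const}
\kappa_0=0,\qquad \kappa_2=4(2-\alpha)^2\int_{r<1}r^2\Big(r^{-2\alpha}-\frac1w\Big)d^2z .
\ee
We shall also need the analogue of Bethe's effective range integral \cite{Bethe},
\be\label{beta}
\beta=\int_{r<1}\big(w-r^{2\alpha}\big)\,d^2z .
\ee
For general $g$, the Wronskian of $f_0$ and $e^{\alpha a}$ gives $\kappa_0=\frac\alpha2(g-2)\int bf_0e^{\alpha a}d^2z$. If $b\ge0$, then $\kappa_0$ vanishes only at $g=2$. In that case $a\ge\ln r$ as well, so $\beta$ and the constant $\kappa_2$ of (\ref{const}) are strictly positive.

\medskip

Now take $N\ge2$ particles at $x=(z_1,\dots,z_N)$, with $r_{jk}=|z_j-z_k|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. With $\nabla^\perp=(-\partial_2,\partial_1)$, put
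\[
W=\alpha\sum_{j<k}\big(\ln R+a(r_{jk}/R)\big),\qquad D_j=-i\nabla_j-\nabla_j^\perp W,\qquad B_j=\Delta_jW .
\]
The Hamiltonian, acting on symmetric functions, is
\be\label{H}
H_R=\sum_{j=1}^N\Big(\frac12D_j^2+\frac g4B_j+V(z_j)\Big).
\ee
The trap $V$ is smooth, it and each of its derivatives are $O(\langle z\rangle^2)$, and, after a constant has been added, $V\ge c\langle z\rangle^2$ with $c>0$. We write $\En_R$ for the quadratic form of $H_R$.

The ideal Hamiltonian $H_0$ has $W=\alpha\sum\ln r_{jk}$ and $B_j=0$. It is the Friedrichs extension from smooth functions supported away from the collisions. We use the known fact that these functions are dense among all symmetric functions of finite energy, the derivatives $D_j$ being taken away from the collisions (\cite{LS}, Theorem 5).

Near a collision of particles 1 and 2 we use the coordinates $z=z_1-z_2$, $Z=(z_1+z_2)/2$ and $Y=(Z,z_3,\dots,z_N)$. The Jacobian is 1. We shall prove that an eigenfunction of $H_0$ behaves there as
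\be\label{amp}
\psi=r^\alpha\,\Phi_0(Y)+r^{2-\alpha}e^{2i\theta}\,\Phi_2(Y)+O(r^2).
\ee
The colliding pair acts on the other particles as a single particle of double mass and double flux. The corresponding differential operator is
\be
H'=\frac14(-i\nabla_Z-{\cal A}_Z)^2+2V(Z)+\sum_{k\ge3}\Big(\frac12(-i\nabla_k-{\cal A}_k)^2+V(z_k)\Big),
\ee
with ${\cal A}=2\alpha\sum_{k\ge3}d\arg(Z-z_k)+\alpha\sum_{3\le k<l}d\arg(z_k-z_l)$. On the eigenspace of $H_0$ with energy $E$, define the Hermitian forms
\be\label{forms}
C_\ell[\psi]=\binom N2\int|\Phi_\ell|^2dY,\qquad S[\psi]=\binom N2\re\int\overline{\Phi_0}\,(H'-E)\Phi_0\,dY .
\ee
They depend neither on the profile nor on $g$. Our result is the following.

\medskip\noindent{\bf Theorem.} {\it Let $E$ be an eigenvalue of $H_0$ of multiplicity $n$. The integrals $C_0$ and $S$ converge absolutely, and so does $C_2$ if $\alpha>1/3$. As $R\to0$, exactly $n$ eigenvalues $E_1(R)\le\dots\le E_n(R)$ of $H_R$ tend to $E$.

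(i) For any $g$ satisfying (\ref{adm}), the shifts $E_i(R)-E$ are the ordered eigenvalues of
\be\label{main1}
\kappa_0\,R^{2\alpha}\,C_0 ,
\ee
up to $O(R^p)$ for every $p<\min(4\alpha,4-2\alpha)$.

(ii) For $g=2$ and any profile, they are the ordered eigenvalues of
\be\label{main2}
\beta\,R^{2+2\alpha}\,S+\kappa_2\,R^{4-2\alpha}\,C_2 ,
\ee
up to $O(R^p)$ for every $p<p_*=\min(2+4\alpha,4)$. The second term is to be omitted if $\alpha\le1/3$.}

\medskip

Note that $p_*$ always exceeds the leading exponent $\min(2+2\alpha,4-2\alpha)$. The proof rests on three estimates, (A), (B) and (C), which are then used to control a trial function. Constants may depend on $N,\alpha,g,b,V,E$ and $p$, but not on $R$. The symbol $\asymp$ denotes a two-sided bound with such constants.

\medskip

The first estimate excludes states bound at the scale of the tubes.

\medskip\noindent{\bf (A)} {\it For $0<R\le1$,
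\be\label{stab}
\sum_j\|D_j\zeta\|^2+R^{-2}\sum_{j<k}\int_{r_{jk}<R}|\zeta|^2+\|\langle x\rangle\zeta\|^2\le C\,\En_R[\zeta].
\ee
Moreover, for each $i$, the $i$-th eigenvalue of $H_R$ tends to that of $H_0$.}

\medskip

To see this, introduce the nonnegative forms
\be\label{tpm}
t_\pm[\zeta]=\frac12\sum_j\|(D_{j1}\mp iD_{j2})\zeta\|^2=\frac12\sum_j\Big(\|D_j\zeta\|^2\pm\int B_j|\zeta|^2\Big).
\ee
By (\ref{adm}), the part of $\En_R$ without $V$ is at least $\gamma t_++(1-\gamma)t_-$, where $\gamma=\min(1,\frac{2+g}4)>0$. The operator $Q_j=D_{j1}-iD_{j2}$ equals $-2ie^W\partial_je^{-W}$. Hence the ansatz of \cite{CMO} gives
\[
t_+[e^W\tilde\zeta]=2\sum_j\int|\partial_j\tilde\zeta|^2e^{2W}.
\]
A change of profile changes $W$ by a function that is bounded uniformly in $R$. It therefore changes this integral, and $\int_{r_{jk}<R}|\tilde\zeta|^2e^{2W}$, by bounded factors. For the uniform profile, the inequality $t_+\ge t_+-t_-=\sum_j\int B_j|\zeta|^2$ shows that $t_+$ controls the second term of (\ref{stab}). So it does for every profile. By (\ref{tpm}) it then controls the first term, and (\ref{stab}) follows.

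The convergence is a standard compactness argument (compare \cite{AFS}, Lemma 2.3). Test functions supported away from the collisions have the same energy for all small $R$, which gives the upper bounds. Conversely, let $\zeta_R$ be normalized with bounded energy. By (\ref{stab}) and the diamagnetic inequality, $|\zeta_R|$ is bounded in $H^1$ and has a bounded second moment. So no mass escapes to infinity or accumulates at the collisions. Away from the collisions $\zeta_R$ is bounded in $H^1$. A subsequence therefore converges in $L^2$ to some $\zeta$ in the form domain of $H_0$. The forms $t_\pm$ are sums of squares, hence lower semicontinuous, and on this domain both reduce to the kinetic energy. Thus $\liminf\En_R[\zeta_R]\ge\En_0[\zeta]$. Applying this to the span of the first $i$ eigenfunctions gives the lower bounds by the min-max principle. The same compactness shows that the spectra are discrete. This proves (A).

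The same argument shows that the form of $h_1$ dominates $c\int_{r<1}|f|^2$. A regular solution that decays at infinity, cut off at a large radius, would violate this bound. So would a solution $f_0$ cut off at one of its zeros. This justifies the claims made after (\ref{f}). We also note a consequence of (\ref{stab}). The planar inequality $\int_{r<1/2}|f|^2(r\ln r)^{-2}\le C\|f\|_{H^1}^2$, applied to $|\zeta|$, gives for small $R$
\be\label{log}
\int\frac{|\zeta|^2}{(r_{jk}+R)^2}\le C\,(\ln R)^2\,\En_R[\zeta].
\ee

\medskip

We turn to the collision of a single pair. The room available to the pair is measured by
\be
s(Y)=\frac1{100}\Big(\langle Y\rangle^2+\sum_{k\ge3}|Z-z_k|^{-2}+\sum_{3\le k<l}r_{kl}^{-2}\Big)^{-1/2},
\ee
whose derivatives of order $k$ are $O(s^{1-k})$. Let $P_{12}=\{r<s(Y)\}$. In this region $(12)$ is the closest pair, so the regions $P_{jk}$ are disjoint. Let $M(Y)^2$ be $s^{-2N}$ times the integral of $|\psi|^2$ over the cell $\{|z|<4s,\ |Y'-Y|<4s\}$, where $s=s(Y)$.

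Since $(z_1-z_k)(z_2-z_k)=(Z-z_k)^2-z^2/4$, the phase
\[
\Theta=\alpha\sum_{k\ge3}{\rm Arg}\Big(1-\frac{z^2}{4(Z-z_k)^2}\Big)
\]
is single valued and even in $z$ on the cell, and it removes all dependence of the remaining vector potential on $z$. Wherever the pairs other than $(12)$ are farther apart than $R$,
\be\label{sep}
e^{-i\Theta}H_R\,e^{i\Theta}=h_R+H'+\delta V,
\ee
with $\delta V=V(z_1)+V(z_2)-2V(Z)=O(r^2s^{-4})$. This includes $R=0$. In $P_{12}$ we always work in this gauge and write $u=e^{-i\Theta}\psi$. A subscript $\ell$ on a function of $z$ denotes its Fourier component in $\theta$.

\medskip\noindent{\bf (B)} {\it Let $\psi$ be a finite energy solution of $H_0\psi=E\psi$ in the cell. For $r<s$ one has $u=r^\alpha\Phi_0+r^{2-\alpha}e^{2i\theta}\Phi_2+\tau$. The covariant $Y$-derivatives of order $k$ of $u$ and of $s^{\nu_\ell}\Phi_\ell$ are $O(Ms^{-k})$, and
\begin{align}
|\tau|+r|\nabla_z\tau|&\le CM(r/s)^2,\label{B1}\\
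|\tau_\ell|+r|\partial_r\tau_\ell|&\le CM(r/s)^{2+\alpha}\qquad(\ell=0,2),\label{B2}\\
\tau_0&=\frac{r^{2+\alpha}}{4(1+\alpha)}(H'-E)\Phi_0+O\big(M(r/s)^{4+\alpha}\big).\label{B3}
\end{align}}

Since $\Theta=O(r^2)$, this implies (\ref{amp}). For the proof, gauge $\cal A$ away on the cell, rescale lengths by $s$, and normalize $M=1$. The equation becomes $h_0u=(\Delta'-U)u$. Here $\Delta'=\frac14\Delta_Z+\frac12\sum_{k\geq3}\Delta_k$, and $U$ is even in $z$ and bounded together with each of its derivatives. The operator $h_0$ does not depend on $Y$. Difference quotients in $Y$ and the energy inequality therefore bound, on a smaller cell, the $L^2$ norm and the energy of every $Y$-derivative of $u$. By Sobolev's inequality in $Y$, the same bounds hold on the disc at fixed $Y$.

Let $v$ be $u$ or any of these derivatives. It solves $h_0v=J$, where $J$ is a combination of $Y$-derivatives of $u$ with smooth coefficients. With $\nu=\nu_\ell$, and $r_<$, $r_>$ the smaller and the larger of $r$ and $t$,
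\be\label{green}
v_\ell(r)=c_\ell\, r^{\nu}+\frac1{2\nu}\int\Big(\frac{r_<}{r_>}\Big)^{\nu}J_\ell(t)\,t\,dt .
\ee
The solution $r^{-\nu}$ is absent because finite energy implies $v/r\in L^2$. The $c_\ell$ are controlled by the $L^2$ norms of $v$ and $J$. Since $\nu\ge\alpha$ and $\alpha<1$, the Schwarz inequality gives $\sum_\ell\nu_\ell^2|v_\ell(r)|^2\le Cr^{2\alpha}$ on a smaller disc. Hence every $v$, and so every $J$, is $O(r^\alpha)$ pointwise.

Use (\ref{green}) again on that disc. For $\ell\ne0,2$ one has $\nu\ge2+\alpha$. By Minkowski's inequality these components add up to $O(r^{2+\alpha}(1+|\ln r|))=O(r^2)$. For $\ell=0,2$ one has $\nu<2+\alpha$, and (\ref{green}) can be rewritten as
\[
v_\ell(r)=c_\ell'\,r^\nu-\frac1{2\nu}\int_0^r\Big[\Big(\frac rt\Big)^\nu-\Big(\frac tr\Big)^\nu\Big]J_\ell(t)\,t\,dt .
\]
For $v=u$ this defines $\Phi_\ell=c'_\ell$ and proves (\ref{B2}). For the other $v$ it bounds the derivatives of $\Phi_\ell$. It follows that, for $v=u$, $J_0=-r^\alpha(H'-E)\Phi_0+O(r^{2+\alpha})$, and inserting this gives (\ref{B3}). Finally $h_0\tau=O(r^\alpha)$, so the gradient bound in (\ref{B1}) is the interior elliptic estimate on annuli of size $r$. This proves (B).

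\medskip

The amplitudes $\Phi_\ell$ may be singular where $s\to0$, that is, at triple collisions and at simultaneous collisions of two pairs. The third estimate controls this. For $k=2,3$, consider the smallest $t$ such that linking all pairs with $r_{ij}\le t$ leaves at most $N-k$ clusters. Let $d_k(x)$ be this number, or $\langle x\rangle^{-1}$ if the latter is smaller or no such $t$ exists. The $d_k$ are Lipschitz, and $d_2\asymp s(Y)$ on the cell of $Y$.

\medskip\noindent{\bf (C)} {\it For every eigenfunction $\psi$ of $H_0$ and every $p<p_*$,
\be\label{C}
\int|\psi|^2\,d_2^{-2-p}\,dx<\infty,\qquad \int M^2s^{-p}\,dY<\infty .
\ee}

The second bound follows from the first, because a point $x$ belongs to the cell of $Y$ only for a set of $Y$ of measure $O(d_2(x)^{2N-2})$. Together with (B), it proves the convergence of the integrals (\ref{forms}). Indeed $2+2\alpha<p_*$ always, and $4-2\alpha<p_*$ when $\alpha>1/3$.

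To prove the first bound, let $y\in\mathbb R^4$ be orthonormal internal coordinates of a triple, or of two pairs. Let $D_y$ contain the vector potential internal to these clusters. We claim that, on functions symmetric within each cluster,
\be\label{hardy}
\int|D_yv|^2\,d^4y\ge(1+\mu_*)^2\int\frac{|v|^2}{|y|^2}\,d^4y,\qquad\mu_*=\min(2\alpha,1).
\ee
For two pairs, the left side dominates the form of $-\Delta+\alpha^2|y_1|^{-2}+\alpha^2|y_2|^{-2}$ on $|v|$. The positive function $|y_1|^\alpha|y_2|^\alpha|y|^{-1-2\alpha}$ is annihilated by this operator minus $(1+2\alpha)^2|y|^{-2}$, which gives the claim.

For a triple, the vector potential has no radial component. So the inequality holds with the constant $1+\mu(\mu+2)=(1+\mu)^2$, where $\mu\ge0$ and $\mu(\mu+2)$ is the lowest eigenvalue of the angular operator on $S^3$. This eigenvalue is attained, by the compactness argument of (A). Its eigenfunction times $|y|^\mu$ is a zero energy solution $\Psi$ for three free anyons. We bound $\mu$ by applying the operators $Q_j$, an idea related to Sen's supersymmetry of the anyon spectrum \cite{Sen}.

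Away from collisions, $Q_j\Psi$ is harmonic in a local gauge, so $|Q_j\Psi|$ is subharmonic. Near a pair collision, the relative operator $(Q_1-Q_2)/2=-2ir^\alpha\partial\, r^{-\alpha}$ annihilates the term $r^\alpha\Phi_0$. Hence (B) shows that all $Q_j\Psi$ are bounded there. The collision set has codimension two, so $|Q_j\Psi|$ extends as a subharmonic function to $y\ne0$. Its spherical mean is $c|y|^{\mu-1}$ with $c\ge0$, and subharmonicity requires $c(\mu^2-1)\ge0$. So either $\mu\ge1$, or all $Q_j\Psi$ vanish. In the second case $\Psi/(r_{12}r_{13}r_{23})^\alpha$ is antiholomorphic, and it is bounded near pair collisions by (B). By the theorems of Riemann and Hartogs it extends to $\mathbb C^2$, so its degree $\mu-3\alpha$ is nonnegative. Thus $\mu\ge\min(3\alpha,1)$, and (\ref{hardy}) is proved.

Now take a point $x_0$ at which $d_2$ is less than a small fixed multiple of $\delta=d_3(x_0)$. The particles form one triple or two pairs, and otherwise are about $\delta$ apart or more. Let $x_*$ be obtained by collapsing each cluster to its center. On the ball of radius $\delta/10$ around $x_*$, one has $d_2\asymp|y|$ and $d_3\asymp\delta$. There the vector potential between different clusters is a smooth pure gauge, which we remove by a phase symmetric within the clusters.

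Rescale by $\delta$ and apply Agmon's method \cite{Agmon} with the weight $\varphi=\varphi_0\,(|y|+\epsilon)^{-k}$, where $\varphi_0$ is a radial cutoff in the ball. The eigenvalue equation and (\ref{hardy}) give
\[
(1+\mu_*)^2\int\frac{|\varphi\psi|^2}{|y|^2}\le\int\big(|\nabla\varphi|^2+C\varphi^2\big)|\psi|^2 .
\]
If $0\le k<1+\mu_*$, the term $k^2|\varphi\psi|^2/|y|^2$ arising on the right can be absorbed on the left. Letting $\epsilon\to0$, the norm of $|y|^{-k-1}\psi$ on a smaller ball is bounded by that of $|y|^{-k}\psi$. We use this for $k=0$, $\mu'$ and $1+\mu'$ in turn, where $p=2+2\mu'$ and $0<\mu'<\mu_*$. The integral of $|\psi|^2d_2^{-2-p}$ over the ball of half the radius is then bounded by that of $|\psi|^2d_3^{-2-p}$ over the whole ball. At the remaining points $d_2\asymp d_3$. A covering with bounded overlap gives
\[
\int|\psi|^2d_2^{-2-p}\le C\int|\psi|^2d_3^{-2-p}.
\]

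By Kato's inequality, $|\psi|$ is a subsolution for a harmonic oscillator. This holds across the collisions too, since they have zero capacity. Comparison with the oscillator heat kernel gives $|\psi|\le Ce^{-c|x|^2}$. The zeros of $d_3$ form finitely many subspaces of codimension six, and $2+p<6$. So the last integral is finite, which proves (C).

\medskip

We can now prove the theorem. Put
\[
(\bar p,\sigma)=(p_*,\,2-\alpha)\quad\mbox{if }g=2,\qquad(\bar p,\sigma)=(\min(4\alpha,4-2\alpha),\,\alpha)\quad\mbox{otherwise}.
\]
For $g=2$, part (i) follows from part (ii). Call a quantity {\it negligible} if it is $O(R^p)$ for every $p<\bar p$. Factors of $\ln R$ do not affect this property. Since $\bar p\le p_*$, (C) shows that
\be\label{negl}
\int_{s<CR}M^2\,dY\quad\mbox{and}\quad\int_{s>R}(R/s)^kM^2\,dY\ \ (k\ge\bar p)\quad\mbox{are negligible.}
\ee

Fix a constant $K\ge2$ and let $\Omega=\{d_2>KR/2\}$. If $K$ is large, then within $\Omega$ the inequality $r_{12}\le R$ can hold only in $P_{12}$, and $s>2R$ on $P_{12}\cap\Omega$. Let $\psi$ be a normalized eigenfunction with energy $E$. In $P_{12}\cap\Omega$ we replace the two ideal short distance solutions by the true ones. That is, we add to $u$ the function
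\be
\xi=\eta(r/s)\sum_{\ell=0,2}\big(R^{\nu_\ell}f_\ell(r/R)-r^{\nu_\ell}\big)e^{i\ell\theta}\,\Phi_\ell(Y),
\ee
where $\eta$ is smooth, equal to 1 on $[0,\frac12]$, and zero beyond $\frac34$. Doing this for every pair gives a symmetric function $\psi'$ on $\Omega$. The trial function is
\[
T\psi=\chi\psi',\qquad\chi=\chi_0(d_2/KR),
\]
with $\chi_0$ smooth, zero on $[0,1]$ and equal to 1 on $[2,\infty)$. The map $T$ is linear.

Away from the collisions define $F=(H_R-E)\psi'$. It vanishes outside the $P_{jk}$. By (\ref{sep}) and the equation for $f_\ell$, in $P_{12}$ one has
\be\label{F}
F=(h_R-h_0)\tau+(H'-E+\delta V)\xi\quad(r<R),\qquad F=(H_0-E)\xi\quad(r>R).
\ee
The operator $h_R-h_0$ has coefficients $O(r^{-2})$ and contains only one derivative, $\partial_\theta$. For $r>R$, $\xi$ consists of the tails $-\lambda_\ell R^{2\nu_\ell}r^{-\nu_\ell}e^{i\ell\theta}\Phi_\ell$, which $h_0$ annihilates, times $\eta$. For $g=2$ the $\ell=0$ tail is absent. Hence (B) gives $|u|\le CM$ and
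\be\label{size}
|\xi|+s^2|F|\le CM\quad(r<R),\qquad|\xi|+s^2|F|\le CM\Big(\frac{R^2}{rs}\Big)^{\sigma}\quad(r>R).
\ee
Also $\psi'$ is locally $H^1$, and the collisions have zero capacity. So $(H_R-E)\psi'=F$ holds weakly in all of $\Omega$. For real symmetric Lipschitz $\varphi$ with compact support in $\Omega$, it follows that
\be\label{IMS}
(\En_R-E)[\varphi\psi']=\re\langle\varphi^2\psi',F\rangle+\frac12\|\psi'\nabla\varphi\|^2 .
\ee

Let us first show that the residual is small, in the sense that
\be\label{res}
|(\En_R-E)(\zeta,T\psi)|^2\le C R^p\,\En_R[\zeta]\qquad\mbox{for all }\zeta\mbox{ and every }p<\bar p .
\ee
We have
\[
(\En_R-E)(\zeta,T\psi)=\langle\chi\zeta,F\rangle+\frac12\langle D\zeta,-i\psi'\nabla\chi\rangle-\frac12\langle-i\zeta\nabla\chi,D\psi'\rangle .
\]
By (\ref{size}), $\int(r+R)^2|F|^2d^2z\le CM^2[(R/s)^4+(R/s)^{4\sigma}]$. The first term is thus controlled by (\ref{log}) and (\ref{negl}).

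The other two terms are supported where $d_2\asymp R$. On the layer $KR/2<d_2<4KR$, the integrals of $R^{-2}|\psi'|^2$ and $R^2|F|^2$ are negligible, by (C) and (\ref{size}). Take $\varphi$ in (\ref{IMS}) supported in this layer and equal to 1 on the support of $\nabla\chi$. By (\ref{stab}), the integral of $|D\psi'|^2$ over that support is negligible too. On it, either some $r_{jk}\le2KR$ or $\langle x\rangle\ge1/(2KR)$. So $\|\zeta\nabla\chi\|^2\le C(\ln R)^2\En_R[\zeta]$, by (\ref{log}) and (\ref{stab}). This proves (\ref{res}).

Next we compute the energy of $T\psi$ from (\ref{IMS}) with $\varphi=\chi$. The gradient term is negligible. In $P_{12}$ we replace $\chi^2$ by $\vartheta(Y)=\chi_0(s/K'R)$, with $K'$ so large that $\chi=1$ wherever $\vartheta\ne0$. The difference is supported where $s\asymp R$, and is negligible by (\ref{size}) and (\ref{negl}). Thus, up to a negligible error,
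\be\label{X}
(\En_R-E)[T\psi]=\binom N2\re\int\vartheta\,dY\int_{r<s}\overline{(u+\xi)}\,F\,d^2z .
\ee

{\it Inside the tube}, the term $\delta V\xi$ of (\ref{F}) contributes $O(M^2(R/s)^4)$ to the $z$ integral. The other terms preserve $\ell$. For $\ell=2$, the two factors are $O(M(R/s)^{2-\alpha})$ and $O(Ms^{-2}(R/s)^\alpha)$, by (\ref{B2}). For the sum of the channels $\ell\ne0,2$ they are $O(M(R/s)^2)$ and $O(Ms^{-2})$, by (\ref{B1}). Both contributions are again $O(M^2(R/s)^4)$. For $\ell=0$, (\ref{B3}) gives, with an error no larger,
\[
I\,R^{2+2\alpha}\;\overline{\Phi_0}(H'-E)\Phi_0,\qquad
I=\int_{r<1}f_0\Big[\frac{(h_1-h_0)r^{2+\alpha}}{4(1+\alpha)}+f_0-r^\alpha\Big]d^2z .
\]
For $g\ne2$ this is negligible, since $2+2\alpha>4\alpha$. For $g=2$, we use $h_0r^{2+\alpha}=-4(1+\alpha)r^\alpha$. Green's formula with $f_0(1)=1$ and $f_0'(1)=\alpha$ gives $\int_{r<1}f_0\,h_1r^{2+\alpha}d^2z=-4\pi$. Therefore
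\[
I=\int_{r<1}f_0^2\,d^2z-\frac\pi{1+\alpha}=\beta .
\]

{\it Outside the tube}, (\ref{size}) bounds $\int|\xi F|d^2z$ by $CM^2(R/s)^{6-2\alpha}$ if $g=2$, and by $CM^2(R/s)^{4\alpha}$ otherwise. Both are negligible. In the remaining term $\langle u,\vartheta(H_0-E)\xi\rangle$, we commute $\vartheta$ through $H_0$. The commutator is $O(Ms^{-2})$ and supported where $s\asymp R$, so it is negligible. Since $(H_0-E)u=0$, Green's formula leaves only the boundary term on $r=R$:
\[
2\pi R\sum_{\ell=0,2}\big(\overline{u_\ell}\,\partial_r\xi_\ell-\xi_\ell\,\partial_r\overline{u_\ell}\big)
=\sum_{\ell=0,2}\Big[\kappa_\ell R^{2\nu_\ell}|\Phi_\ell|^2+O\big(|\lambda_\ell|M^2(R/s)^{\nu_\ell+2+\alpha}\big)\Big].
\]
The error exponent is 4 for $\ell=2$. For $\ell=0$ it is $2+2\alpha$, and this error is absent when $g=2$. So both errors are negligible.

Each of the three main terms is $O(M^2(R/s)^k)$, with $k=2\alpha$, $2+2\alpha$ or $4-2\alpha$. If $k\ge\bar p$ the term is negligible. If $k<\bar p$, then by (C) we may replace $\vartheta$ by 1 at a negligible cost. We conclude that $(\En_R-E)[T\psi]$ equals, up to a negligible error, the form (\ref{main2}) for $g=2$ and the form (\ref{main1}) otherwise. Call this form $G_R[\psi]$.

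Finally, let $\Pi$ project on the $n$ eigenvalues of $H_R$ near $E$. By (A), the rest of the spectrum stays at a fixed distance from $E$. The spectral theorem and (\ref{res}) then show that $\En_R[(1-\Pi)T\psi]$ is negligible. Hence $(\En_R-E)[\Pi T\psi]-G_R[\psi]$ is negligible. By (C) and (\ref{size}), $\|\Pi T\psi\|^2-1$ is $O(R^2)$ for $g=2$ and $O(R^{2\alpha})$ otherwise. The form $G_R$ obeys the same bounds, so the product of the two is negligible. Thus $\Pi T$ maps the eigenspace of $H_0$ bijectively onto the range of $\Pi$, and the Rayleigh quotient of $H_R-E$ at $\Pi T\psi$ is $G_R[\psi]$ plus a negligible error. The min-max principle completes the proof of the theorem.

\medskip

Let us illustrate the result for $g=2$ in the trap $V=\frac12\omega^2|z|^2$. Here $H_0$ has the exact eigenstates \cite{Wu}
\be
\psi_+\propto\prod_{j<k}r_{jk}^{\alpha}\;e^{-\omega|x|^2/2},\qquad
\psi_-\propto\prod_{j<k}(z_j-z_k)^2\,r_{jk}^{-\alpha}\;e^{-\omega|x|^2/2},
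\ee
which we normalize. For a state of total angular momentum $L$, one has the identity behind the bound of Chitra and Sen \cite{CS},
\[
\En_0[\psi]=\frac12\sum_j\|(Q_j-i\omega\bar z_j)\psi\|^2+\omega\Big(N+\alpha\binom N2-L\Big)\|\psi\|^2 .
\]
The first term vanishes for an eigenfunction only if $\psi/\psi_+$ is antiholomorphic, hence entire. So $\psi_+$ is the unique lowest state with $L=0$. The whole proof above commutes with rotations and applies within this sector.

For $\psi_+$, the function $u$ is $r^\alpha e^{-\omega r^2/4}\Phi_0$ times a power series in $\bar z^2$ that starts with 1. Hence $\Phi_2=0$, and (\ref{B3}) gives $(H'-E)\Phi_0=-(1+\alpha)\omega\Phi_0$. For all $N$ and $\alpha$, the lowest level with $L=0$ is therefore
\be\label{gs}
E(R)=\omega\Big(N+\alpha\binom N2\Big)-(1+\alpha)\,\omega\,\beta\,C_0[\psi_+]\,R^{2+2\alpha}+O(R^p),\qquad p<p_*,
\ee
where
\[
C_0[\psi_+]=\binom N2\,
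\frac{\int\prod_{k\ge3}|Z-z_k|^{4\alpha}\prod_{3\le k<l}r_{kl}^{2\alpha}\;e^{-\omega(2|Z|^2+\sum_{k\ge3}|z_k|^2)}\,dY}
{\int\prod_{j<k}r_{jk}^{2\alpha}\;e^{-\omega|x|^2}\,dx}>0 .
\]
For a field that is uniform in the tube, $w=e^{\alpha(r^2-1)}$ for $r<1$. With $N=2$ and $q=\omega R^2/2$, the shift in (\ref{gs}) becomes
\be
-\frac{\omega\,q^{1+\alpha}}{\Gamma(1+\alpha)}\Big[(1+\alpha)\frac{1-e^{-\alpha}}\alpha-1\Big].
\ee
To first order in $\alpha$ this is $-\alpha\omega q/2$. It agrees with the expansion of the first order energy $\alpha\omega(1-e^{-q})/q$ found in \cite{CMO}.

The state $\psi_-$ has $\Phi_0=0$ and $C_2>0$. For $\alpha\ge1/2$ and $\kappa_2\neq0$, one of the levels issued from it therefore moves by an amount of exact order $R^{4-2\alpha}$. Together with (\ref{gs}), this shows that the exponent $\min(2+2\alpha,4-2\alpha)$ is attained for every $N$, every $\alpha$ and every nonnegative profile.

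A profile that changes sign can do better. Subtract from the uniform $a(r)$ a multiple $t$ of a smooth radial bump that is positive on most of the unit disc. Both $\beta$ and $\kappa_2$ become negative for large $t$, so either one can be made to vanish. For $\alpha\ne1/2$, a single profile then removes the leading term of (\ref{main2}) for all levels and all $N$ at once. For semions this is impossible. At $\alpha=1/2$ both terms are of order $R^3$, and (\ref{const}) and (\ref{beta}) give
\be
\beta-\frac{\kappa_2}{9}=\int_{r<1}\frac{(w-r)^2}{w}\,d^2z>0 .
\ee
So a level issued from $\psi_+$ or from $\psi_-$ moves at order $R^3$, whatever the profile.

\medskip

To summarize, the magnetic moment with $g=2$ reduces the finite-size error of the whole $N$-anyon spectrum from $R^{2\alpha}$ to $R^{\min(2+2\alpha,\,4-2\alpha)}$, and among the couplings (\ref{adm}) it is the only one that does so for a nonnegative profile. What remains depends on the profile only through the two numbers $\beta$ and $\kappa_2$. Our estimates hold at fixed $N$ and $\alpha$. We have not made them uniform in these parameters, nor treated profiles with tails.

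\end{document}
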